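\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main result}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\Hn}{\mathscr H^{n-1}}
\newcommand{\Ln}{\mathscr L^{n}}
\newcommand{\A}{\mathcal A}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Brakke flow with obstacles: a short proof]{A short existence proof for the Brakke flow with obstacles and a generalized right-angle boundary condition}
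\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nik and Takasao proved that a forced Allen--Cahn equation with Neumann boundary condition converges, in every dimension, to a Brakke flow that avoids given obstacles and meets the boundary at a right angle in a generalized sense. We give a short self-contained proof. The geometric part is carried out at a fixed time, where one divergence inequality and a covering argument yield equipartition of energy and rectifiability on the closed domain. No parabolic monotonicity formula, boundary reflection or upper density bound is needed. We also prove integrality, and obtain it on the boundaries of the obstacles as well.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Hypersurfaces $M_t\subset\R^n$ move by \emph{mean curvature flow} when their normal velocity $v$ and their mean curvature vector $h$ are related by
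\begin{equation}\label{eq:MCF}
v=h\quad\text{on }M_t,\ t>0.
\end{equation}
Since smooth solutions develop singularities, Brakke \cite{brakke} replaced \eqref{eq:MCF} by an integral inequality for varifolds. Ilmanen \cite{ilmanen} obtained such flows as limits of the Allen--Cahn equation, and Tonegawa \cite{tonegawa} showed that the limits are integral. The Neumann problem, which produces a right-angle condition, was treated by Mizuno and Tonegawa \cite{MT} for convex domains and by Kagaya \cite{kagaya} in general. These works rest on versions of Huisken's parabolic monotonicity formula.

There is a second approach. At almost every time, the dissipation of energy bounds the diffuse mean curvature in $L^2$ along a subsequence, so a compactness theorem for time-independent functions is enough. R\"oger and Sch\"atzle \cite{RS} proved such a theorem for $n=2,3$, and Sato \cite{sato} deduced from it the convergence to Brakke's flow. Freguglia and Inversi \cite{FI} have recently proved the compactness theorem for all $n$, and they point out that Sato's argument then extends too. Their theorem concerns the quartic potential and the interior of the domain. It gives no information on the boundary, where energy may accumulate in the Neumann problem.

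Flows with obstacles were constructed by Almeida, Chambolle and Novaga \cite{ACN} and by Mercier and Novaga \cite{MN}, who represent the obstacles by a forcing term. Takasao \cite{takasao} combined this device with \cite{RS} to obtain a Brakke flow with obstacles on the torus for $n=2,3$. Nik and Takasao \cite{NT} then treated bounded domains in all dimensions by the parabolic approach. Their proof uses a reflected monotonicity formula, a maximum principle for the discrepancy and an upper bound for density ratios. It takes substantial parts of the argument from \cite{kagaya,MT}, and integrality from \cite{TT}.

We reprove their theorem. Let $\Omega\subset\R^n$ be a smooth bounded domain containing two obstacles $O_+$ and $O_-$, and let $M_0$ be a hypersurface that separates them. Let $W$ be a double-well potential and $\sigma=\int_{-1}^1\sqrt{2W}$. The complete statements are Theorems \ref{thm:main1} and \ref{thm:main2}, which correspond to \cite[Theorems 8.4 and 8.6]{NT}.

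\begin{theorem*}
Under the assumptions of Sections \ref{sec:prelim} and \ref{sec:AC}, let $u^\eps$ solve the forced Allen--Cahn equation \eqref{eq:AC}, and put
\[
\mu^\eps_t:=\frac1\sigma\Big(\frac{\eps|\nabla u^\eps(\cdot,t)|^2}{2}+\frac{W(u^\eps(\cdot,t))}{\eps}\Big)\Ln\lfloor_\Omega .
\]
Along a subsequence, $\mu_t^\eps\rightharpoonup\mu_t$ on $\Om$ for every $t\ge0$, where $\mu_0=\Hn\lfloor_{M_0}$ and $\mu_t(O_\pm)=0$. Moreover:
\begin{enumerate}
\item for a.e.\ $t$, the first variation of $\mu_t$ is bounded on $\Om$;
\item for a.e.\ $t$, $\mu_t$ is rectifiable on $\Om$ and integral in $\Omega$;
\item outside the obstacles, Brakke's inequality holds up to $\partial\Omega$, with a generalized right-angle condition.
\end{enumerate}
\end{theorem*}

Statement (2) is slightly stronger than in \cite{NT}, where integrality is obtained in $\Omega\setminus\overline{O_+\cup O_-}$.

We take the second approach, and the closest earlier work is \cite{FI}. Our fixed-time argument has the same outline as theirs: a rate for the positive part of the discrepancy $\xi=\eps|\nabla u|^2/2-W(u)/\eps$, the elliptic monotonicity formula, Allard's rectifiability theorem, and constancy of the energy on normal lines. We claim no priority for this outline or for the interior statements. What we offer is a short execution that covers $\partial\Omega$ and general potentials, helped by pointwise bounds that the flow supplies and that \cite{FI} does not assume. The savings come from four places.
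\begin{enumerate}
\item[(i)] One application of the divergence theorem gives $\int_\Omega\xi^+\le C\eps^{1/3}$. This is weaker than the interior rate $O(\eps)$ of \cite{FI}, but it suffices, it holds up to a nonconvex boundary, and it uses only the positivity of $W$.
\item[(ii)] We count the energy on $\partial\Omega$ as one more error measure of bounded mass, and discard by a covering argument the points where the errors are large. At the remaining points a single inequality, \eqref{eq:key}, gives both $\xi\to0$ and a lower density bound. Points on $\partial\Omega$ or $\partial O_\pm$ need no separate treatment.
\item[(iii)] Integrality is read off from one line, by counting preimages.
\item[(iv)] A time-independent barrier, which lives inside the obstacle, keeps the interface out.
\end{enumerate}
No result on the singular limit of the Allen--Cahn equation is quoted. Besides standard parabolic theory and measure theory, we use only the three classical theorems stated in Section \ref{sec:prelim}.

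Sections \ref{sec:prelim} and \ref{sec:AC} fix the setting. Section \ref{sec:energy} contains the estimates for fixed $\eps$, and Section \ref{sec:vanishing} shows that the discrepancy vanishes. The barrier is built in Section \ref{sec:barrier}. In Section \ref{sec:main} we prove rectifiability, integrality and the main result. The appendix provides initial data.

\section{Notation, definitions and assumptions}\label{sec:prelim}

\subsection*{Basic notation}
We write $B_r(x)$ for the \emph{closed} ball, $\chi_E$ for the indicator function of $E$, $a^+=\max\{a,0\}$, and $A\cdot B=\tr(A^TB)$ for matrices. Throughout, $n\ge2$ and $\Omega\subset\R^n$ is a bounded domain with smooth boundary and outer unit normal $\nu$. Measures on $\Om$ are regarded as measures on $\R^n$, and their weak convergence is tested with $C(\Om)$. The positive constants $c,C$ never depend on $\eps$.

\subsection*{Varifolds and first variation}
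We refer to \cite{simon} for the following notions. A \emph{varifold} $V$ on $\Om$ is a Radon measure on $\Om\times\mathbf G(n,n-1)$, where hyperplanes are identified with orthogonal projections $S$. Its weight $\|V\|$ is its projection to $\Om$. It is \emph{rectifiable} if $\|V\|=\theta\Hn\lfloor_M$ with $M$ countably $(n-1)$-rectifiable and $S=\mathrm{Tan}_xM$ for $V$-a.e.\ $(x,S)$. In that case $V$ is determined by $\|V\|$, and at $\|V\|$-a.e.\ $x$ its blow-ups converge to the plane $\mathrm{Tan}_xM$ with multiplicity $\theta(x)$. It is \emph{integral} in $\Omega$ if $\theta$ is an integer $\|V\|$-a.e.\ in $\Omega$.

The \emph{first variation} is $\delta V(X)=\int S\cdot\nabla X\,dV$ for $X\in C^1(\R^n;\R^n)$. If $|\delta V(X)|\le C\sup|X|$, then $\delta V$ is a vector measure with total variation $\|\delta V\|$. Its absolutely continuous part with respect to $\|V\|$ is written $-h(V,\cdot)\|V\|$. As in \cite{MT}, its tangential part on the boundary is
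\[
\delta V\lfloor^\top_{\partial\Omega}(X):=\delta V\lfloor_{\partial\Omega}\big(X-(X\cdot\nu)\nu\big).
\]

\subsection*{Three classical theorems}
\begin{itemize}
\item \emph{Besicovitch} \cite[Section 1.5]{EG}. If every point of a bounded set in $\R^n$ is the center of a given ball of radius at most $1$, then countably many of these balls cover the set with overlap at most $C(n)$.
\item \emph{Allard} \cite[5.5]{allard}. A varifold $V$ in $\R^n$ is rectifiable if it has bounded first variation and $\liminf_{r\to0}r^{1-n}\|V\|(B_r(x))>0$ for $\|V\|$-a.e.\ $x$.
\item \emph{Calder\'on--Zygmund} \cite[Chapters II and III]{stein}. If $\Gamma$ is the fundamental solution of $\Delta$ in $\R^m$, then $\mathscr L^m(\{|\nabla^2(\Gamma*a)|>\tau\})\le C(m)\tau^{-1}\|a\|_{L^1}$ for $a\in C_c^\infty(\R^m)$ and $\tau>0$. For $m=1$ this is Chebyshev's inequality.
\end{itemize}

\subsection*{Obstacles and initial surface}
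Let $O_\pm\Subset\Omega$ and $U_0\subset\Omega$ be open, and put $M_0=\partial U_0\cap\Omega$. From the setting of \cite{NT} we keep the following assumptions.
\begin{itemize}
\item[(A1)] Each of $O_+$ and $O_-$ is a union of open balls of a fixed radius $R_0>0$.
\item[(A2)] $\dist(O_+,O_-)>0$.
\item[(A3)] $M_0$ is a nonempty hypersurface with $U_0$ on one side. It is $C^1$ up to $\partial\Omega$ and meets $\partial\Omega$ orthogonally.
\item[(A4)] $O_+\Subset U_0$ and $O_-\Subset\Omega\setminus\overline{U_0}$.
\end{itemize}

\section{The forced Allen--Cahn equation and its well-posedness}\label{sec:AC}

The potential is as general as in \cite{NT}.
\begin{itemize}
\item[(W1)] $W\in C^\infty(\R)$ is nonnegative and vanishes exactly at $\pm1$.
\item[(W2)] For some $\gamma\in(-1,1)$, $W'>0$ on $(-1,\gamma)$ and $W'<0$ on $(\gamma,1)$.
\item[(W3)] For some $\alpha\in(0,1)$ and $\beta>0$, $W''(s)\ge\beta$ whenever $\alpha\le|s|\le1$.
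\end{itemize}
Put $F=\sqrt{2W}$ and $\sigma=\int_{-1}^1F$. By Taylor's formula, $F(s)$ is $|1-s^2|$ times a smooth positive function. The solution of $q'=F(q)$ with $q(0)=\gamma$ therefore increases from $-1$ to $1$ and satisfies
\begin{equation}\label{eq:q}
q''=W'(q),\qquad \int_\R (q')^2=\sigma,\qquad 1-|q(s)|+q'(s)+|q''(s)|\le Ce^{-c|s|}.
\end{equation}

Let $\eps$ run through a sequence $\eps_i\to0$ in $(0,1)$. Fix $c_1>n/R_0$ and functions $g^\eps\in C^\infty(\Om)$ with
\begin{equation}\label{eq:g}
g^\eps=\pm c_1\text{ on }O_\pm,\qquad |g^\eps|\le c_1,\qquad \eps|\nabla g^\eps|\le C,\qquad \sup_{\spt g^\eps}\dist(\cdot,O_+\cup O_-)\to0 .
\end{equation}
The forcing term of \cite{NT}, for which $c_1>12n/R_0$, is of this kind.

\begin{proposition}\label{prop:initial}
There are Lipschitz functions $u_0^\eps:\Om\to(-1,1)$ such that
\begin{enumerate}
\item their energy measures satisfy $\mu_0^\eps\rightharpoonup\Hn\lfloor_{M_0}$, and $u_0^\eps\to2\chi_{U_0}-1$ in $L^1(\Omega)$;
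\item $\sup_{O_\pm}|u_0^\eps\mp1|=o(\eps^2)$.
\end{enumerate}
\end{proposition}

The construction is recalled in the appendix. We fix \emph{any} family with these two properties. In particular the data of \cite{NT}, which are exponentially close to $\pm1$ on $O_\pm$, are allowed. The equation is
\begin{equation}\label{eq:AC}
\begin{cases}
\eps\,\partial_tu^\eps=\eps\Delta u^\eps-\eps^{-1}W'(u^\eps)+g^\eps F(u^\eps)&\text{in }\Omega\times(0,\infty),\\
\nabla u^\eps\cdot\nu=0&\text{on }\partial\Omega\times(0,\infty),\\
u^\eps(\cdot,0)=u_0^\eps&\text{in }\Omega.
\end{cases}
\end{equation}

\begin{proposition}
Problem \eqref{eq:AC} has a unique solution $u^\eps\in C([0,\infty);C(\Om)\cap H^1(\Omega))$. It is smooth on $\Om\times(0,\infty)$, it satisfies $|u^\eps|<1$, and
\begin{equation}\label{eq:pointwise}
\eps|\nabla u^\eps|+\eps^2|\nabla^2u^\eps|\le C\quad\text{on }\Om\times[\eps^2,\infty).
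\end{equation}
\end{proposition}

\begin{proof}
The nonlinearity is locally Lipschitz, it is smooth for $u\in[-1,1]$, and $\pm1$ are solutions. Standard semilinear theory and the maximum principle give everything except \eqref{eq:pointwise}. The function $\hat u(x,t)=u^\eps(\eps x,\eps^2t)$ solves the Neumann problem for
\[
\partial_t\hat u-\Delta\hat u=-W'(\hat u)+\eps g^\eps(\eps x)F(\hat u)
\]
in the uniformly smooth domains $\eps^{-1}\Omega$. The right-hand side is bounded, so the local $L^p$ estimates on unit cylinders bound $\hat u$ in a H\"older norm. By \eqref{eq:g} the right-hand side is then bounded in a H\"older norm too, and the local Schauder estimates give \eqref{eq:pointwise}; see \cite[Chapter IV]{LSU}.
\end{proof}

\begin{remark}\label{rem:sigma}
Replacing $(W,\eps)$ by $(a^2W,a\eps)$ with $a>0$ multiplies $\sigma$ by $a$. It changes neither the solution nor $\mu_t^\eps$, and it preserves our assumptions. \emph{In all proofs below we therefore take $\sigma=1$.}
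\end{remark}

\section{Energy estimates}\label{sec:energy}

\begin{definition}\label{def:quantities}
Let $\eps>0$ and let $u\in C^\infty(\Om)$ satisfy $|u|<1$ on $\Om$ and $\nabla u\cdot\nu=0$ on $\partial\Omega$. We set
\begin{gather*}
e=\frac{\eps|\nabla u|^2}2+\frac{W(u)}\eps,\qquad \xi=\frac{\eps|\nabla u|^2}2-\frac{W(u)}\eps,\qquad f=\Delta u-\frac{W'(u)}{\eps^2},\\
T=e\,\Id-\eps\nabla u\otimes\nabla u,\qquad \A=\int_\Omega(e+\eps f^2)\,dx,\qquad
\lambda=\eps|f||\nabla u|\,\Ln\lfloor_\Omega+e\,\Hn\lfloor_{\partial\Omega}.
\end{gather*}
The functions $e$ and $\xi$ are extended by zero outside $\Om$. We let $N=\nabla u/|\nabla u|$ where $\nabla u\neq0$, and let $N$ be a fixed unit vector elsewhere. For $u=u^\eps(\cdot,t)$ we write $\A^\eps(t)$ in place of $\A$.
\end{definition}

\subsection{Energy identity}
Let $u=u^\eps$ solve \eqref{eq:AC}, so that $\partial_tu=f+g^\eps F(u)/\eps$. For $\phi\in C^1(\Om\times[0,\infty))$ and $t>0$, integration by parts gives
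\begin{equation}\label{eq:local}
\frac{d}{dt}\int_\Omega\phi\,e\,dx=\int_\Omega\big(e\,\partial_t\phi-\eps\,\partial_tu\,(\phi f+\nabla\phi\cdot\nabla u)\big)\,dx .
\end{equation}
Put $w^\eps=\int_{-1}^{u^\eps}F$, which takes values in $[0,1]$.

\begin{proposition}\label{prop:energy}
The function $t\mapsto\mu_t^\eps(\Omega)-\int_\Omega g^\eps w^\eps\,dx$ is nonincreasing. With $C$ independent of $t\ge0$,
\begin{equation}\label{eq:energy}
\mu_t^\eps(\Omega)+\int_0^t\!\!\int_\Omega\eps(\partial_tu^\eps)^2\le C,\qquad \int_0^t\A^\eps\le C(1+t).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:local} with $\phi=1$, the derivative of this function is $-\int_\Omega\eps(\partial_tu)^2$. Hence the first expression in \eqref{eq:energy} is at most $\mu_0^\eps(\Omega)+c_1\Ln(\Omega)$. The second bound follows from $\eps f^2\le2\eps(\partial_tu)^2+4c_1^2e$.
\end{proof}

\subsection{Monotonicity formula on the closed domain}
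In the rest of this section $u$ is any function as in Definition \ref{def:quantities}, and $C$ depends only on $\Omega$. We have $\dv T=-\eps f\nabla u$ in $\Omega$ and $T\nu=e\nu$ on $\partial\Omega$. Thus
\begin{equation}\label{eq:stress}
\int_\Omega T\cdot\nabla X\,dx=\int_\Omega\eps f\,\nabla u\cdot X\,dx+\int_{\partial\Omega}e\,X\cdot\nu\,d\Hn
\qquad\text{for }X\in C^1(\R^n;\R^n).
\end{equation}
Two familiar choices of $X$, from \cite{MT} and \cite{HT} respectively, give the next lemma. Note that the balls may cross $\partial\Omega$.

\begin{lemma}\label{lem:mono}
We have $\lambda(\R^n)\le C\A$. For $y\in\R^n$, the locally Lipschitz function $m(r)=\int_{B_r(y)}e\,dx$ satisfies
\begin{equation}\label{eq:mono}
r\,m'(r)\ge(n-1)m(r)-\int_{B_r(y)}\xi\,dx-r\lambda(B_r(y))\qquad\text{for a.e. }r>0.
\end{equation}
\end{lemma}

\begin{proof}
For the first claim, let $X$ in \eqref{eq:stress} be a smooth extension of $\nu$, and use $|T|\le Ce$ and $\eps|f||\nabla u|\le e+\eps f^2$. For the second, take $X=\zeta(|x-y|)(x-y)$, where $\zeta\ge0$ is nonincreasing and constant near $0$. Since $\tr T=(n-1)e-\xi$ and $T\le e\,\Id$,
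\[
T\cdot\nabla X\ge\zeta\,\big((n-1)e-\xi\big)+|x-y|\,\zeta'e .
\]
The right-hand side of \eqref{eq:stress} is at most $\int|X|\,d\lambda$. Now let $\zeta$ decrease to $\chi_{[0,r]}$.
\end{proof}

\subsection{Upper bound for the discrepancy}
The following estimate is an integral relative of Modica's inequality \cite{modica85}. For earlier bounds on $\xi^+$ see \cite{chen,RS} and \cite[Lemma 3.4]{FI}. The proof uses the classical fact that the scalar curvature of the level sets of a function is a divergence.

\begin{proposition}\label{prop:plus}
We have $\displaystyle\int_\Omega\xi^+|\nabla u|\,dx\le C\A$, and consequently $\displaystyle\int_\Omega\xi^+dx\le C\eps^{1/3}\A^{2/3}$.
\end{proposition}

\begin{proof}
Put $p=|\nabla u|$. Since $W(u)>0$, we have $p>0$ near the compact set $\{x\in\Om:\xi\ge0\}$. There we define
\[
S=\Id-N\otimes N,\qquad H=\dv N,\qquad Y=(N\cdot\nabla)N-HN .
\]
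From $\nabla N=S\nabla^2u/p$ we get $p^2Y=\nabla^2u\,\nabla u-\Delta u\,\nabla u$ and $\tr((\nabla N)^2)=|S\nabla^2u\,S|^2/p^2\ge0$. Hence
\[
\nabla\xi=\eps p^2Y+\eps fpN,\qquad Y\cdot N=-H,\qquad \dv Y=\tr\big((\nabla N)^2\big)-H^2\ge-H^2 .
\]
On $\{\xi>0\}$ we use $\xi\le\eps p^2/2$, $|Y|\ge|H|$ and $|u|\le1$ to obtain
\begin{align*}
\dv(\xi Y)&\ge\eps p^2|Y|^2-\eps fpH-\xi H^2\ge\tfrac12\eps p^2H^2-\eps|f|p|H|,\\
\dv(\xi uN)&=\xi p+u\big(\eps fp-(\eps p^2-\xi)H\big)\ge\xi p-\eps|f|p-\eps p^2|H| .
\end{align*}
Add these inequalities and minimize over $p|H|$. The Lipschitz vector field $Z=\xi^+(Y+uN)$, extended by zero, then satisfies
\[
\dv Z\ge\xi^+p-\tfrac32\eps(f^2+p^2)\qquad\text{a.e. in }\Omega .
\]
On $\partial\Omega\cap\{p>0\}$ we have $N\cdot\nu=0$. Differentiating this relation in the tangent direction $N$ gives $Y\cdot\nu=-N\cdot(N\cdot\nabla)\nu$. So $|Z\cdot\nu|\le Ce$ on $\partial\Omega$, and the first claim follows from the divergence theorem and Lemma \ref{lem:mono}. The second follows from $(\xi^+)^{3/2}\le\eps^{1/2}\xi^+p$ and H\"older's inequality.
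\end{proof}

\section{Vanishing of the discrepancy}\label{sec:vanishing}

\subsection{Limit measures and limit phase}
We begin with the usual compactness argument.

\begin{proposition}\label{prop:limit}
Along a subsequence, $\mu_t^\eps\rightharpoonup\mu_t$ for all $t\ge0$, and $w^\eps\to\psi$ in $C_{loc}([0,\infty);L^1(\Omega))$ and a.e. Here
\[
\psi\in BV_{loc}(\Omega\times[0,\infty))\cap C^{1/2}([0,\infty);L^1(\Omega)).
\]
For every $t$, the function $\psi(\cdot,t)$ takes only the values $0$ and $1$, and $\|\nabla\psi(\cdot,t)\|\le\mu_t$. Finally, $\frac12(u^\eps+1)\to\psi$ a.e.\ and in $L^1_{loc}$.
\end{proposition}

\begin{proof}
For $\phi\in C^1(\Om)$, \eqref{eq:local} and \eqref{eq:energy} bound $t\mapsto\mu_t^\eps(\phi)$ and its variation on bounded intervals. Helly's selection theorem, applied to a countable set of such $\phi$ that is dense in $C(\Om)$, yields $\mu_t$.

Next, $|\nabla w^\eps|=F(u^\eps)|\nabla u^\eps|\le e$. By the Cauchy--Schwarz inequality and \eqref{eq:energy},
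\[
\int_{t_1}^{t_2}\!\!\int_\Omega|\partial_tw^\eps|\le\Big(\int_{t_1}^{t_2}\!\!\int_\Omega\eps(\partial_tu^\eps)^2\Big)^{1/2}\Big(\int_{t_1}^{t_2}\!\!\int_\Omega2e\Big)^{1/2}\le C\sqrt{t_2-t_1}.
\]
The theorems of Rellich and Arzel\`a--Ascoli yield $\psi$. Lower semicontinuity gives its regularity and $\|\nabla\psi(\cdot,t)\|\le\mu_t$. The remaining claims hold because $\int_\Omega W(u^\eps)\,dx\le C\eps$ and $u\mapsto\int_{-1}^uF$ is an increasing homeomorphism of $[-1,1]$ onto $[0,1]$.
\end{proof}

To study $\mu_t$ at a fixed time we need only the following information.

\begin{definition}
A sequence $(u_i,\eps_i)$ as in Definition \ref{def:quantities} is \emph{admissible with limit $\mu$} if $\eps_i\to0$, $\mu_i:=e_i\Ln\rightharpoonup\mu$, and
\begin{equation}\label{eq:adm}
\sup_i\Big(\A_i+\eps_i\|\nabla u_i\|_{L^\infty}+\eps_i^2\|\nabla^2u_i\|_{L^\infty}\Big)<\infty .
\end{equation}
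\end{definition}

We fix such a sequence for the rest of the section, and often drop the index $i$. We use a parameter $0<s\le s_0:=\frac12\min\{1-\alpha,1-|\gamma|\}$. Constants depend on $s$ only when they carry it as a subscript.

\subsection{Energy near the wells}
Estimates of the following kind appear in \cite{HT,RS}.

\begin{lemma}\label{lem:wells}
For $0\le\zeta\in C^1(\Om)$ we have $\displaystyle\limsup_{i\to\infty}\int_{\{|u_i|>1-s\}}\zeta\,d\mu_i\le Cs\int\zeta\,d\mu$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the piecewise affine function with values $0,s,0,-s,0$ at the nodes $-1$, $-1+s$, $\gamma$, $1-s$, $1$. On $[-1,1]$ we have $\Phi W'\ge0$ and $\Phi'\ge-s/s_0$. On the two outer intervals $\Phi'=1$, and $\Phi W'\ge W$ because $W$ is convex there. Integration by parts gives
\[
\int_\Omega\zeta\Big(\eps\Phi'(u)|\nabla u|^2+\frac{\Phi(u)W'(u)}\eps\Big)dx=-\int_\Omega\eps\,\Phi(u)\,(\zeta f+\nabla\zeta\cdot\nabla u)\,dx .
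\]
The right-hand side is $O(\sqrt\eps)$ by \eqref{eq:adm}. The left-hand side is at least $\int_{\{|u|>1-s\}}\zeta e-(2s/s_0)\int_\Omega\zeta e$.
\end{proof}

\subsection{Vanishing of $\xi$ and positivity of the density}
We select points by a covering argument, as in the proof of Allard's compactness theorem \cite{allard}.

\begin{theorem}\label{thm:vanishing}
We have $\int_\Omega|\xi_i|\,dx\to0$, and $\liminf_{r\to0}r^{1-n}\mu(B_r(x))>0$ for $\mu$-a.e.\ $x\in\Om$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:mono} and Proposition \ref{prop:plus}, the measures $\tilde\lambda_i=\lambda_i+2|\log\eps_i|\,\xi_i^+\Ln$ have bounded mass. Define
\[
G_i=\big\{y\in\Omega:\ |u_i(y)|\le1-s\ \text{ and }\ s\tilde\lambda_i(B_r(y))\le\mu_i(B_r(y))\text{ for all }r\in(0,1]\big\}.
\]
By Besicovitch's theorem, the points that violate the second condition have $\mu_i$-measure at most $C(n)s\tilde\lambda_i(\R^n)$. Together with Lemma \ref{lem:wells} this gives
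\begin{equation}\label{eq:bad}
\limsup_{i\to\infty}\mu_i(\R^n\setminus G_i)\le Cs .
\end{equation}

Let $y\in G_i$ and $m(r)=\mu_i(B_r(y))$. By the gradient bound in \eqref{eq:adm}, $|u|\le1-s/2$ on $\Omega\cap B_{cs\eps}(y)$, so $m(\eps)\ge c_s\eps^{n-1}$. Write $-\xi=|\xi|-2\xi^+$ in \eqref{eq:mono} and divide by $rm(r)$. By the definition of $G_i$,
\[
\frac{d}{dr}\log\frac{m(r)}{r^{n-1}}\ge\frac1{r\,m(r)}\int_{B_r(y)}|\xi|\,dx-\frac1s\Big(1+\frac1{r|\log\eps|}\Big)\qquad\text{for a.e. }r\in(\eps,1).
\]
The last bracket has integral at most $2$ over $(\eps,1)$. Therefore
\begin{equation}\label{eq:key}
\log\frac{m(r)}{r^{n-1}}\ge-C_s+\int_\eps^r\Big(\frac1{m(\rho)}\int_{B_\rho(y)}|\xi|\,dx\Big)\frac{d\rho}\rho\qquad\text{for }y\in G_i,\ \eps\le r\le1 .
\end{equation}

Take $r=1$. Since $m(1)\le C$, each $y\in G_i$ is the center of a ball $B$ of radius at most $1$ with $\int_B|\xi|\le C'_s\,\mu_i(B)/|\log\eps|$. Besicovitch's theorem gives $\int_{G_i}|\xi_i|\to0$. As $|\xi|\le e$, \eqref{eq:bad} now yields $\limsup_i\int_\Omega|\xi_i|\le Cs$, and $s$ is arbitrary.

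Next, let $K$ be a compact set on which the lower density of $\mu$ vanishes. For $x\in K$ choose $r\le1$ with $\mu(B_{2r}(x))<\exp(-C_s)r^{n-1}$. For large $i$ the same inequality holds for $\mu_i$, and then $B_r(x)\cap G_i=\emptyset$ by \eqref{eq:key}. By compactness, an open neighborhood of $K$ is disjoint from $G_i$ for all large $i$. So $\mu(K)\le Cs$ by \eqref{eq:bad}, and hence $\mu(K)=0$.
\end{proof}

\section{Sub- and supersolutions}\label{sec:barrier}

We use Takasao's profile \cite[Lemma 4.1]{takasao}, lowered by $\eps^2$. The lowered profile lies below the initial datum and drops below $-1$ within the obstacle, so the comparison takes place entirely there.

\begin{lemma}\label{lem:barrier}
If $K\subset O_\pm$ is compact, then $|u^\eps\mp1|\le2\eps^2$ on $K\times[0,\infty)$ for small $\eps$.
\end{lemma}

\begin{proof}
Replacing $u$, $W(s)$, $g^\eps$ by $-u$, $W(-s)$, $-g^\eps$ exchanges the obstacles, so we consider $O_+$. Let $B\subset O_+$ be an open ball with center $y$ and radius $R_0$, and let $n/c_1<R<R_0$. Put
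\[
d(x)=\frac{R^2-|x-y|^2}{2R},\qquad Q=q(d/\eps),\qquad \underline u=Q-\eps^2 .
\]
Then $|\nabla d|^2=1-2d/R$ and $\Delta d=-n/R$. Moreover $d\,W'(Q)\le0$, by (W2) and $q(0)=\gamma$. Hence
\[
\eps^2\Delta Q=W'(Q)|\nabla d|^2+\eps F(Q)\Delta d\ge W'(Q)-\eps\frac nRF(Q).
\]
Since $F$ is locally Lipschitz and $g^\eps=c_1$ in $B$, we obtain
\[
\eps^2\Delta\underline u-W'(\underline u)+\eps g^\eps F(\underline u)\ge\eps^2W''(Q)+\eps\Big(c_1-\frac nR\Big)F(Q)-C\eps^3\quad\text{in }B.
\]
The right-hand side is at least $\beta\eps^2-C\eps^3$ where $|Q|\ge\alpha$, and at least $c\eps-C\eps^2$ elsewhere. So $\underline u$ is a subsolution in $B$ for small $\eps$.

For small $\eps$ we also have $\underline u<-1$ on $\partial B$ by \eqref{eq:q}, and $\underline u<1-\eps^2\le u_0^\eps$ in $B$. The comparison principle gives $u^\eps\ge\underline u$ in $B\times[0,\infty)$. For each $r<R$ it follows that $u^\eps\ge1-2\eps^2$ on $B_r(y)\times[0,\infty)$ when $\eps$ is small. As $R$ may be taken close to $R_0$, (A1) shows that finitely many such balls cover $K$.
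\end{proof}

\begin{corollary}\label{cor:obstacle}
For every $t\ge0$ we have $\mu_t(O_\pm)=0$, $\psi(\cdot,t)=1$ a.e.\ on $O_+$, and $\psi(\cdot,t)=0$ a.e.\ on $O_-$. The function $t\mapsto\mu_t(\Om)$ is nonincreasing.
\end{corollary}

\begin{proof}
The claims about $\psi$ follow directly from Lemma \ref{lem:barrier}, and $\mu_0(O_\pm)=0$ by (A4). Let $t>0$ and let $K\subset O_\pm$ be compact. Apply the lemma on a neighborhood of $K$. Taylor's formula with a step of length $\eps^2$, together with \eqref{eq:pointwise}, gives $|\nabla u^\eps|\le C$ on $K$. Thus $e\le C\eps$ on $K$, and $\mu_t(O_\pm)=0$.

By (A1), each point of $\partial O_\pm$ lies on the boundary of an open ball contained in $O_\pm$. So $\partial O_\pm$ has no Lebesgue density points and is a null set. By \eqref{eq:g}, $\int_\Omega g^\eps w^\eps\,dx\to c_1\Ln(O_+)$ for every $t$. This limit does not depend on $t$, so the last claim follows from Proposition \ref{prop:energy}.
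\end{proof}

\section{Existence of the weak solution with obstacles and right-angle condition}\label{sec:main}

\subsection{Rectifiability and integrality}
Let $(u_i,\eps_i)$ be admissible with limit $\mu$. Define varifolds with weight $\mu_i$ by $V_i(\varphi)=\int\varphi(x,\Id-N_i\otimes N_i)\,d\mu_i$.

\begin{theorem}\label{thm:rect}
The $V_i$ converge to a rectifiable varifold $V$ on $\Om$ with $\|V\|=\mu$, and
\begin{equation}\label{eq:deltaV}
\delta V(X)=\lim_{i\to\infty}\Big(\int_\Omega\eps_if_i\nabla u_i\cdot X\,dx+\int_{\partial\Omega}e_i\,X\cdot\nu\,d\Hn\Big)\qquad\text{for }X\in C^1(\R^n;\R^n).
\end{equation}
In particular $\|\delta V\|(\Om)\le C(\Omega)\liminf_i\A_i$.
\end{theorem}

\begin{proof}
We have $e(\Id-N\otimes N)=T+\xi N\otimes N$. By \eqref{eq:stress} and Theorem \ref{thm:vanishing}, every subsequential limit $V$ satisfies \eqref{eq:deltaV}, and Lemma \ref{lem:mono} gives the bound on $\delta V$. Since $\|V\|=\mu$ has positive lower density a.e., $V$ is rectifiable by Allard's theorem. It is thus determined by $\mu$, so the whole sequence converges.
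\end{proof}

The next proof slices the energy, as in \cite{PS,FI}. Its second step is a form of Allard's strong constancy lemma \cite{allard86}, proved as in \cite{DDG}. The lemma is used for the same purpose in \cite{FI}, where the suggestion is credited to A.~Halavati.

\begin{theorem}\label{thm:int}
The varifold $V$ is integral in $\Omega$.
\end{theorem}

\begin{proof}
Pass to a subsequence with $\lambda_i\rightharpoonup\lambda_\infty$. At $\mu$-a.e.\ $x_0\in\Omega$, the blow-ups of $V$ converge to a plane $P$ with multiplicity $\theta\in(0,\infty)$, and $\lambda_\infty(B_r(x_0))=O(r^{n-1})$ by differentiation of measures. We fix such a point and show that $\theta$ is an integer. Take $x_0=0$ and $P=\{x_n=0\}$, and write $x=(x',x_n)$ and $\nabla'=\nabla_{x'}$. Let $D$ be the closed unit ball of $\R^{n-1}$ and $I=[-1,1]$. Fix $s\in(0,s_0]$. Constants may depend on $x_0$, but not on $s$.

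\emph{Step 1: blow-up.} Let $r_k\to0$. Consider the functions $u_{i_k}(r_k\,\cdot)$ with parameters $\eps_{i_k}/r_k$, and rename them $u_k$ and $\eps_k$. The pointwise bounds in \eqref{eq:adm} are unchanged. If $i_k\to\infty$ fast enough, then $\eps_k\to0$ and the associated varifolds converge to $P$ with multiplicity $\theta$. In particular $e_k\Ln\rightharpoonup\theta\Hn\lfloor_P$ locally. We can also arrange that
\begin{gather}
\int_{D\times I}\Big(|\xi_k|+\eps_k|\nabla'u_k|^2+e_k\chi_{\{|x_n|\ge1/2\}}\Big)dx\to0,\label{eq:b1}\\
\int_{D\times I}\eps_k|f_k||\nabla u_k|\,dx\le C,\qquad \int_{D\times I}e_k\chi_{\{|u_k|>1-s\}}\,dx\le Cs.\label{eq:b2}
\end{gather}
Indeed, the first term in \eqref{eq:b1} is handled by Theorem \ref{thm:vanishing}. The other two tend to zero by the varifold convergence, since $\eps|\nabla'u|^2\le2(1-N_n^2)e$, where $N_n$ is the last component of $N$. The first integral in \eqref{eq:b2} is at most $r_k^{2-n}\lambda_{i_k}(B_{2r_k}(0))=O(r_k)$. For the second, apply Lemma \ref{lem:wells} before rescaling, with $\chi_{B_{2r_k}(0)}\le\zeta\le\chi_{B_{3r_k}(0)}$.

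\emph{Step 2: most vertical lines carry energy close to $\theta$.} Let $0\le\zeta\le1$ be smooth, supported in the interior of $D\times I$, and equal to $1$ on $\frac12(D\times I)$. Put $E_k(x')=\int_I\zeta e_k\,dx_n$. Integrating the identity $\dv(\zeta T)=T\nabla\zeta-\eps\zeta f\nabla u$ in $x_n$ gives, for $j<n$,
\[
\partial_jE_k=\sum_{l<n}\partial_la_k^{jl}+b_k^j,\qquad a_k^{jl}=\int_I\eps_k\zeta\,\partial_ju_k\,\partial_lu_k\,dx_n,\qquad b_k=\int_I(T_k\nabla\zeta-\eps_k\zeta f_k\nabla u_k)\,dx_n .
\]
These functions are smooth and supported in $D$. By \eqref{eq:b1} and \eqref{eq:b2}, $a_k^{jl}\to0$ in $L^1$ and $b_k$ is bounded in $L^1$. With the fundamental solution $\Gamma$ of $\Delta$ in $\R^{n-1}$,
\[
E_k=\sum_{j,l<n}\partial_j\partial_l(\Gamma*a_k^{jl})+\sum_{j<n}\partial_j\Gamma*b_k^j .
\]
The first sum tends to zero in distributions, and also in measure by the Calder\'on--Zygmund inequality. The second is precompact in $L^1(D)$ by the Kolmogorov--Riesz criterion, because $\nabla\Gamma\in L^1_{loc}$. As $E_k\to\theta\zeta(\cdot,0)$ in distributions, the second sum converges to $\theta\zeta(\cdot,0)$ in $L^1(D)$. Hence $E_k\to\theta$ in measure on $\frac12D$.

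\emph{Step 3: counting on one line.} Along a subsequence, for a.e.\ $x'\in\frac12D$ we have $E_k(x')\to\theta$, and the integrand of \eqref{eq:b1} tends to zero in $L^1(\{x'\}\times I)$. By Fatou's lemma and \eqref{eq:b2}, we can choose such an $x'$ and a further subsequence so that $v_k=u_k(x',\cdot)$ satisfies
\begin{equation}\label{eq:line}
\int_Ie_k(x',x_n)\,dx_n\to\theta,\qquad \int_{I\cap\{|v_k|>1-s\}}e_k(x',x_n)\,dx_n\le Cs .
\end{equation}
The one-dimensional discrepancy $\bar\xi_k=\eps_k(v_k')^2/2-W(v_k)/\eps_k$ tends to zero in $L^1(I)$. Therefore, on this line,
\begin{equation}\label{eq:line2}
0\le e_k-F(v_k)|v_k'|\le\tfrac12\eps_k|\nabla'u_k|^2+|\bar\xi_k|\to0\quad\text{in }L^1(I).
\end{equation}

By \eqref{eq:adm}, the functions $\eps_k\bar\xi_k$ and $W(v_k)$ are $C/\eps_k$-Lipschitz. Their $L^1$ norms are $o(\eps_k)$ on $I$ and on $\{\frac12\le|x_n|\le1\}$, respectively, so they tend to zero uniformly on these sets. Thus for large $k$ the interval $J=[-1+s,1-s]$ contains neither a critical value of $v_k|_I$ nor $v_k(\pm1)$. All points of $J$ then have the same finite number $\ell_k$ of preimages in $I$, and
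\[
\int_{I\cap\{v_k\in J\}}F(v_k)|v_k'|\,dx_n=\ell_k\int_JF .
\]
By \eqref{eq:line} and \eqref{eq:line2}, $\theta$ lies within $Cs$ of an integer multiple of $\int_JF$. As $s\to0$ we have $\int_JF\to\sigma=1$. Hence $\theta$ is an integer.
\end{proof}

\subsection{Proof of the main result}
We return to the flow and to the subsequence of Proposition \ref{prop:limit}. By \eqref{eq:energy} and Fatou's lemma,
\begin{equation}\label{eq:A}
\A_*:=\liminf_{\eps\to0}\A^\eps\in L^1_{loc}([0,\infty)).
\end{equation}
Call $t>0$ \emph{good} if $\A_*(t)<\infty$. By \eqref{eq:pointwise}, the functions $u^\eps(\cdot,t)$ are admissible with limit $\mu_t$ along every subsequence on which $\A^\eps(t)$ is bounded.

\begin{theorem}\label{thm:main1}
Under the assumptions of Sections \ref{sec:prelim} and \ref{sec:AC}, there is a subsequence with the following properties.
\begin{enumerate}
\item For every $t\ge0$, $\mu_t^\eps$ converges weakly to a Radon measure $\mu_t$ on $\Om$.
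\item The functions $\frac12(u^\eps+1)$ converge a.e.\ and in $L^1_{loc}$ to a $\{0,1\}$-valued function
\[
\psi\in BV_{loc}(\Omega\times[0,\infty))\cap C^{1/2}([0,\infty);L^1(\Omega))\quad\text{with }\psi(\cdot,0)=\chi_{U_0}.
\]
\item $\|\nabla\psi(\cdot,t)\|\le\mu_t$ for every $t\ge0$.
\item $\mu_0=\Hn\lfloor_{M_0}$, and $\mu_t(\Om)$ is nonincreasing in $t$.
\item For every $t\ge0$ we have $\spt\mu_t\cap O_\pm=\emptyset$, $\psi(\cdot,t)=1$ a.e.\ on $O_+$, and $\psi(\cdot,t)=0$ a.e.\ on $O_-$.
\item For a.e.\ $t$, $\mu_t$ is the weight of a rectifiable varifold $V_t$ on $\Om$ that is integral in $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statements (1)--(5) are contained in Propositions \ref{prop:initial} and \ref{prop:limit} and Corollary \ref{cor:obstacle}. Theorems \ref{thm:rect} and \ref{thm:int} give (6) at every good time.
\end{proof}

The passage from here to Brakke's inequality follows the pattern of \cite{ilmanen,sato,MT}.

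\begin{lemma}\label{lem:h}
For each good $t$ there is $h_b=h_b(\cdot,t)\in L^2(\mu_t;\R^n)$ with
\begin{equation}\label{eq:hb}
\delta V_t\lfloor^\top_{\partial\Omega}+\delta V_t\lfloor_\Omega=-h_b\,\mu_t .
\end{equation}
Let $0\le\phi\in C(\Om)$, and let $X\in C(\Om;\R^n)$ satisfy $X\cdot\nu=0$ on $\partial\Omega$. Along every subsequence on which $\A^\eps(t)$ is bounded,
\begin{equation}\label{eq:lsc}
\int\phi|h_b|^2d\mu_t\le\liminf\int_\Omega\eps\phi f^2dx,\qquad \int h_b\cdot X\,d\mu_t=-\lim\int_\Omega\eps f\,\nabla u^\eps\cdot X\,dx .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mono}, after a further extraction $-\eps f\nabla u^\eps\Ln\lfloor_\Omega\rightharpoonup\omega$ and $e\Hn\lfloor_{\partial\Omega}\rightharpoonup\tau$ for some finite measures $\omega$ and $\tau$. By Theorem \ref{thm:vanishing}, $\eps|\nabla u^\eps|^2\Ln\lfloor_\Omega\rightharpoonup\mu_t$. For any $Y\in C(\Om;\R^n)$, the inequality $-2f\nabla u^\eps\cdot Y-|\nabla u^\eps|^2|Y|^2\le f^2$ therefore gives
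\[
2\int\phi\,Y\cdot d\omega-\int\phi|Y|^2d\mu_t\le\liminf\int_\Omega\eps\phi f^2dx .
\]
With $\phi=1$ this shows that $\omega=h\mu_t$ for some $h\in L^2(\mu_t;\R^n)$. Letting $Y\to h$ in $L^2(\mu_t)$, we get $\int\phi|h|^2d\mu_t\le\liminf\int\eps\phi f^2$.

By \eqref{eq:deltaV}, $\delta V_t=-h\mu_t+\nu\tau$. So \eqref{eq:hb} holds with $h_b=h$ in $\Omega$ and $h_b=h-(h\cdot\nu)\nu$ on $\partial\Omega$. Since $|h_b|\le|h|$ and $h_b\cdot X=h\cdot X$, we obtain \eqref{eq:lsc} along the extracted subsequence. But \eqref{eq:hb} determines $h_b$ from $V_t$ alone, so \eqref{eq:lsc} holds without the extraction.
\end{proof}

The quantities below are measurable in $t$. Indeed, if $V_t^\eps$ is the varifold of $u^\eps(\cdot,t)$, then for good $t$ and continuous $\varphi\ge0$,
\[
V_t(\varphi)=\lim_{L\to\infty}\limsup_{\eps\to0}V_t^\eps(\varphi)\,\chi_{\{\A^\eps(t)\le L\}} .
\]
The expressions involving $\delta V_t$ and $h_b$ arise from such functions by countably many limits and suprema.

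\begin{theorem}\label{thm:main2}
The subsequence in Theorem \ref{thm:main1} can be chosen so that the following also hold.
\begin{enumerate}
\item $\|\delta V_t\|(\Om)$ is finite for a.e.\ $t$ and belongs to $L^1_{loc}([0,\infty))$.
\item (Right-angle condition.) For a.e.\ $t$, $\big\|\delta V_t\lfloor^\top_{\partial\Omega}+\delta V_t\lfloor_\Omega\big\|\ll\|V_t\|$.
\item (Mean curvature.) For a.e.\ $t$, \eqref{eq:hb} holds with $h_b\in L^2(\|V_t\|)$, and $h_b=h(V_t,\cdot)$ in $\Omega$. Moreover, for all $0\le\phi\in C(\Om)$,
\begin{equation}\label{eq:L2}
\int_{\Om}\phi|h_b|^2d\|V_t\|\le\liminf_{\eps\to0}\frac1\sigma\int_\Omega\eps\Big(\Delta u^\eps-\frac{W'(u^\eps)}{\eps^2}\Big)^2\phi\,dx<\infty .
\end{equation}
\item (Brakke's inequality.) Let $0\le\phi\in C^1(\Om\times[0,\infty))$ vanish on $O_\pm\times[0,\infty)$ and satisfy $\nabla\phi\cdot\nu=0$ on $\partial\Omega$. Then for all $0\le t_1<t_2<\infty$,
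\[
\int_{\Om}\phi(\cdot,t)\,d\mu_t\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_{\Om}\big(-\phi|h_b|^2+\nabla\phi\cdot h_b+\partial_t\phi\big)\,d\mu_t\,dt .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:rect} and Lemma \ref{lem:h} give $\|\delta V_t\|(\Om)+\int|h_b|^2d\mu_t\le C\A_*(t)$. With \eqref{eq:A} and \eqref{eq:hb}, this proves (1)--(3) except for \eqref{eq:L2}.

To prove \eqref{eq:L2}, fix $\phi$ and put $D^\eps(t)=\big(\int\phi|h_b|^2d\mu_t-\int_\Omega\eps\phi f^2dx\big)^+$. By \eqref{eq:lsc}, $D^\eps\chi_{\{\A^\eps\le L\}}\to0$ a.e.\ for every $L$. By \eqref{eq:energy}, the set $\{t\le t_0:\A^\eps(t)>L\}$ has measure at most $C(1+t_0)/L$. So $D^\eps\to0$ in measure on bounded intervals. Choose a subsequence along which $D^\eps\to0$ a.e., simultaneously for all $\phi$ that are positive parts of polynomials with rational coefficients. Every continuous $\phi\ge0$ is a uniform limit from below of such functions, so the first inequality in \eqref{eq:L2} follows. The second holds because \eqref{eq:A} remains valid for the new subsequence.

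For (4), insert $\partial_tu=f+g^\eps F(u)/\eps$ into \eqref{eq:local} and integrate in time. The terms containing $g^\eps$ are bounded by
\[
C\sup_{\Om\times[t_1,t_2]}|g^\eps|(\phi+|\nabla\phi|)\int_{t_1}^{t_2}\A^\eps\,dt .
\]
This tends to zero by \eqref{eq:g}, because $\phi$ and $\nabla\phi$ vanish on $\overline{O_\pm}$. For $\eta>0$ put
\[
\mathcal B^\eps(t)=\int_\Omega\eps\big((\phi+\eta)f^2+f\,\nabla\phi\cdot\nabla u^\eps\big)dx .
\]
Using \eqref{eq:energy}, we obtain with $C$ independent of $\eta$ that
\begin{equation}\label{eq:pre}
\int\phi\,d\mu_t\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\partial_t\phi\,d\mu_t\,dt-\liminf_{\eps\to0}\int_{t_1}^{t_2}\mathcal B^\eps\,dt+C\eta .
\end{equation}
Young's inequality and \eqref{eq:energy} give $\mathcal B^\eps\ge\frac\eta2\A^\eps-C_\eta$ on $[t_1,t_2]$. Hence, if $\liminf\mathcal B^\eps(t)$ is finite, $\A^\eps(t)$ is bounded along a subsequence that realizes it. By \eqref{eq:lsc},
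\[
\liminf_{\eps\to0}\mathcal B^\eps(t)\ge\int\big(\phi|h_b|^2-\nabla\phi\cdot h_b\big)\,d\mu_t\qquad\text{for every good }t\in[t_1,t_2].
\]
Since $\mathcal B^\eps\ge-C_\eta$, we may apply Fatou's lemma in \eqref{eq:pre}. Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{remark}
In \cite[Theorem 8.6]{NT}, inequality \eqref{eq:L2} is printed without the factor $1/\sigma$. Our form implies the printed one when $\sigma\ge1$, for instance for $W(s)=(1-s^2)^2/2$. For general $W$ the factor is needed: without it, the substitution of Remark \ref{rem:sigma} would multiply the right-hand side by an arbitrary $a>0$ and leave the left-hand side unchanged.
\end{remark}

\appendix
\section{Proof of Proposition \ref{prop:initial}}

We use the classical recovery sequence; compare \cite{modica87}. Let $d=\dist(\cdot,M_0)$ in $U_0$ and $d=-\dist(\cdot,M_0)$ in $\Omega\setminus U_0$. Then $d$ extends to a Lipschitz function on $\Om$, and $|\nabla d|=1$ a.e. Put $u_0^\eps=q(d/\eps)$. Property (2) and the convergence in $L^1$ follow from (A4) and \eqref{eq:q}. The energy density is $e=\eps^{-1}q'(d/\eps)^2$.

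For $\phi\in C(\Om)$ and $r>0$, set $a_\pm(r)=r^{-1}\int_{\{0<\pm d<r\}}\phi\,dx$. Near a point of $M_0$, use a $C^1$ chart that flattens $M_0$ and is close to an isometry. In this chart the set $\{0<\pm d<r\}$ lies between two slabs whose thicknesses, divided by $r$, are close to $1$. For $r<\rho$, the part of this set within distance $\rho$ of $\overline{M_0}\cap\partial\Omega$ has volume at most $C\rho r$ by (A3). Hence $a_\pm$ is bounded and $a_\pm(r)\to\int_{M_0}\phi\,d\Hn$ as $r\to0$. Fubini's theorem, dominated convergence and \eqref{eq:q} now give
\[
\int_\Omega\phi\,e\,dx=-\sum_\pm\int_0^\infty r\,a_\pm(\eps r)\,\frac{d}{dr}\big[q'(\pm r)^2\big]\,dr\ \longrightarrow\ \sigma\int_{M_0}\phi\,d\Hn .
\]
This proves (1). \qed

\end{document}
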